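# Short proofs for submodular maximization with an uncertain knapsack capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawase, Sumita and Fukunaga proved four constant-factor guarantees for maximizing a monotone submodular function in a knapsack of unknown or random capacity. We derive all four, with better constants and without randomization, from two short arguments. The first tries the last item that doubles the value of the greedy list. The second is a knapsack dynamic program that makes a replacement only when the gain exceeds twice the loss. The proofs use no external results.

## 1. Problem and results

Let $I$ be a set of $n$ items with positive integer sizes $s(i)$. Let $f:2^I\to\mathbb R_{\ge0}$ be monotone and submodular, with $f(\emptyset)=0$, given by a value oracle. Write $s(X)=\sum_{i\in X}s(i)$ and $f(i\mid X)=f(X\cup\{i\})-f(X)$. Marginals do not increase as $X$ grows. Adding the items of $O$ to $X$ one at a time therefore gives

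$$f(O)\le f(X)+\sum_{i\in O}f(i\mid X)\qquad\text{for all }O,X\subseteq I.\tag{1}$$

There are two models, both from [1].

**Unknown capacity, with cancellation.** A policy tries items one at a time, each at most once, without knowing the capacity $C$. An item that fits is packed for good. An item that does not fit is discarded, and the policy continues. The policy is *$\alpha$-robust* if, for every $C$, its expected packed value is at least $\alpha\max\{f(O):s(O)\le C\}$. An *adaptive* policy may react to which items fit. A *universal* policy is an order fixed in advance.

**Random capacity, without cancellation.** The capacity $C$ is a random nonnegative integer, and an oracle returns $q(t)=\Pr[C\ge t]$. A list $\sigma$ of distinct items packs $\sigma[C]$, its longest prefix of size at most $C$. The goal is to maximize $\mathbb E f(\sigma[C])$.

> **Theorem.** There are deterministic polynomial-time algorithms that give
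>
> **(a)** a $1/3$-robust adaptive policy;
>
> **(b)** a $1/8$-robust universal policy;
>
> **(c)** a $1/4$-approximation for random capacity.

The Theorem implies each of the guarantees of [1] in the table below, using different algorithms. Theorem numbers refer to the arXiv version of March 2018.

| Guarantee in [1] | Ratio in [1] | Implied by |
|---|---|---|
| Randomized adaptive (Thm 2) | $(1-1/e)/2\approx0.316$ | (a) |
| Deterministic adaptive (Thm 3) | $2(1-1/e)/21\approx0.060$, or $0.094$ with an exact solver | (a) or (b) |
| Randomized universal (Thm 4) | $(1-e^{-1/4})/2\approx0.111$ | (b) |
| Random capacity, randomized, pseudo-polynomial time (Thm 8) | $1/4-o(1)$ | (c) |
| Random capacity, randomized, polynomial time (Thm 9) | $(1-e^{-1/4})/4-\epsilon\approx0.055$ | (c) |

The impossibility results of [1] are short examples, and we do not revisit them.

### Best previous results

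For additive $f$, Disser, Klimm, Megow and Stiller [2] gave a deterministic $1/2$-robust universal policy, which is best possible among deterministic policies.

For submodular $f$, Klimm and Knaack [3] raised the deterministic adaptive ratio to Wolsey's constant $0.357$ [5]. Münch, Raach and de Vries [4] gave a universal policy that matches Wolsey's greedy algorithm, provided that $C$ is at least the size of every item. They also derive an adaptive policy from it.

For random capacity, the reduction to interval scheduling in [1], combined with the algorithm of Chekuri and Quanrud [6], gives a deterministic $1/4$-approximation in pseudo-polynomial time.

### What is new

**A direct proof of (a).** Trying a valuable item ahead of the greedy order is a known idea [2, 3, 4], and our test for "valuable" is the one in [3]. We claim no novelty for this policy or its constant. The simplification is in the analysis.

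The proofs in [3, 4] show that a policy matches a known-capacity algorithm, and then rely on a separate analysis of that algorithm. We need neither step. The item at which the greedy list overflows need not be feasible on its own, so we can use the greedy list of any set that contains an optimum. One folklore linear inequality then finishes the proof. There is no exponential recurrence, and none of the knapsack subroutine or case analysis of [1].

**A reduction of (b) to the additive case.** We construct one additive function $w\le f$ that preserves the optimum within a factor $4$ at all capacities simultaneously. We also reprove the additive theorem of [2] in two paragraphs. To our knowledge, (b) is the first constant ratio for a deterministic universal policy with no assumption on the capacity.

**The same construction proves (c).** It replaces the multilinear extension, continuous greedy, contention resolution and capacity discretization of [1]. The construction is the primal–dual rule of Levin and Wajc [7] and of [6], applied to the time-indexed intervals of [1] and written as a dynamic program. Our additions are that it yields the function $w$, and that only $O(n^2)$ of its rounds matter. Skipping rounds is in the spirit of [8], and here it loses nothing in the ratio.

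## 2. The adaptive policy

The *greedy list* $g_1,g_2,\dots$ of a nonempty set $R\subseteq I$ is defined as follows. With $G_\ell=\{g_1,\dots,g_\ell\}$, the item $g_\ell$ maximizes $f(i\mid G_{\ell-1})/s(i)$ over $i\in R\setminus G_{\ell-1}$. Ties are broken by a fixed order on $I$. Put $d_\ell=f(g_\ell\mid G_{\ell-1})$. By submodularity, the densities $d_\ell/s(g_\ell)$ are nonincreasing.

The *leader* of $R$ is the last item $g_j$ with $d_j\ge f(G_{j-1})$. It exists because $j=1$ qualifies.

> **Policy.** Start with $R=I$. Try the leader of $R$. If it does not fit, delete it from $R$ and repeat. Once a leader fits, try the other items of $R$ in the order of the current greedy list.

The policy computes at most $n$ greedy lists, so it runs in polynomial time.

**Proof of (a).** Fix $C$ and an optimal set $O$. Let $A$ be the packed value, and consider the final set $R$. Every deleted item was rejected by the empty knapsack, so $O\subseteq R$. If $s(R)\le C$, all of $R$ is packed and we are done. Otherwise let $k$ be the least index with $s(G_k)>C$. We claim that

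$$A\ge\max\{f(G_{k-1}),\,d_k\}.\tag{2}$$

Let $g_j$ be the leader of $R$, which is packed.

- If $j\ge k$, then $A\ge f(\{g_j\})\ge d_j\ge f(G_{j-1})=d_1+\dots+d_{j-1}$. This gives (2).
- If $j<k$, then all of $G_{k-1}$ is packed. Also $d_k<f(G_{k-1})$, because $g_k$ comes after the leader. This gives (2).

Put $\rho=d_k/s(g_k)$. The densities are nonincreasing, so $\rho C\le\rho\,s(G_k)\le f(G_k)$. By (1), the choice of $g_k$, and (2),

$$f(O)\le f(G_{k-1})+\rho C\le 2f(G_{k-1})+d_k\le 3A.\qquad\blacksquare$$

### The additive case

For an additive objective, we can simply keep trying leaders, whether or not they fit.

**Lemma 1** (the guarantee of [2]). *Let $w\ge0$ be additive. Form an order $\pi$ by repeatedly removing the leader, with respect to $w$, of the remaining items. Then $\pi$ is $1/2$-robust for $w$.*

**Proof.** Until an item fits, $\pi$ acts like the policy above. Define $O,A,R$ as before, with $f=w$. We may again assume $s(R)>C$, and define $k,j,\rho$ as before. Every greedy list is now a sublist of one list sorted by $w(i)/s(i)$. Hence $G_k$ maximizes $w(X)-\rho s(X)$ over $X\subseteq R$. Since $s(O)<s(G_k)$, we get $w(O)\le w(G_k)=w(G_{k-1})+d_k$. It therefore suffices to prove (2).

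The case $j\ge k$ is unchanged. If $j<k$, then $d_k<w(G_{k-1})$, so we only need $A\ge w(G_{k-1})$. While the knapsack holds only items of $G_{k-1}$, every tried item of $G_{k-1}$ fits. So we are done unless some other item is packed. Let $x$ be the first such item. At that moment, each item of $G_{k-1}$ is either packed or untried. The untried ones precede $x$ in the sorted list, and $x$ is the current leader, so $w(x)$ is at least their total weight. Thus $A\ge w(G_{k-1})$. $\blacksquare$

The property used at the end is that each item outweighs all the denser items it overtakes. In [2] this property is deduced from three structural lemmas. Here it holds by definition.

## 3. One sweep for (b) and (c)

Let $T=s(I)$. Let $C$ be any random capacity, and let $q(t)=\Pr[C\ge t]$.

> **Sweep.** Start with $S=\emptyset$, $w\equiv0$, $Y_0=0$ and the empty list $L_0$. In round $t=1,\dots,T$, first set $Y_t=Y_{t-1}$ and $L_t=L_{t-1}$. Then go once through the items $i$ with $s(i)\le t$. Whenever
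> $$q(t)\,f(i\mid S)>2\,(Y_t-Y_{t-s(i)}),$$
> *mark* $i$: set $u_i=t$ and $w(i)=f(i\mid S)$, add $i$ to $S$, and set
> $$Y_t=Y_{t-s(i)}+q(t)\,w(i),\qquad L_t=L_{t-s(i)}\text{ followed by }i.$$

Extend $w$ additively to sets.

**Lemma 2.** *We have $w(X)\le f(X)$ for all $X$, and $s(L_t)\le t$ for all $t$. Every list $\sigma$ of total size $t$ satisfies*

$$\mathbb E f(\sigma[C])\le 4\,\mathbb E\,w(L_t[C]).$$

*Moreover, $w$ and $L_T$ can be computed in polynomial time.*

**Proof.** Let $S_t$ be the set $S$ after round $t$, with $S_0=\emptyset$. By the test, marking $i$ raises $Y_t$ by more than $q(t)w(i)/2$. Hence $Y_t$ is nondecreasing in $t$, and

$$\sum_{i\in S_t}q(u_i)\,w(i)\le 2Y_t.\tag{3}$$

The right side of the test is nonnegative, so an item that is already marked always fails it. Within a round, the left side can only fall and the right side can only rise. So at the end of round $t$,

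$$q(t)\,f(i\mid S_t)\le 2\,(Y_t-Y_{t-s(i)})\qquad\text{whenever }s(i)\le t.\tag{4}$$

Each nonzero weight $w(i)$ is the marginal of $i$ with respect to all items marked before it. Thus $w(S_t)=f(S_t)$. Adding the marked items of any set $X$ in marking order shows, by submodularity and monotonicity, that $w(X)\le f(X)$.

Induction on the updates gives $s(L_t)\le t$ and

$$Y_t\le\mathbb E\,w(L_t[C]).\tag{5}$$

Indeed, an item appended to $L_{t-s(i)}$ is new to that list, and it is packed whenever $C\ge t$.

Now let $\sigma$ have total size $t$. For $i\in\sigma$, let $c_i$ be the size of the prefix of $\sigma$ that ends with $i$. Apply (1) with $X=S_{\min(C,t)}$. This set contains $S_{c_i}$ for every $i\in\sigma[C]$, so

$$f(\sigma[C])\le\sum_{i\in S_t:\;u_i\le C}w(i)+\sum_{i\in\sigma:\;c_i\le C}f(i\mid S_{c_i}).$$

Taking expectations and using (3) and (4),

$$\mathbb E f(\sigma[C])\le 2Y_t+2\sum_{i\in\sigma}\bigl(Y_{c_i}-Y_{c_i-s(i)}\bigr)=4Y_t,$$

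since the sum telescopes. With (5), this is the claimed inequality.

For the running time, call round $t$ *relevant* if, for some item $i$, the number $t-s(i)$ is $0$ or a round with a marking. In any other round, every $i$ with $s(i)\le t$ has $s(i)\le t-1$ and $Y_{t-s(i)}=Y_{t-1-s(i)}$. Since $q(t)\le q(t-1)$, inequality (4) for round $t-1$ shows that every test fails.

There are at most $n$ markings, hence at most $n(n+1)$ relevant rounds, and each is known before it is reached. Execute only these rounds, and store $(Y_t,L_t)$ only when it changes. This takes $O(n^3)$ tests. $\blacksquare$

**Proof of (b).** Run the sweep with the constant capacity $T$, so that $q(t)=1$ in every round. Output the order $\pi$ of Lemma 1 for the resulting $w$.

Consider any actual capacity. Let $O$ be optimal for it, let $P$ be the set packed by $\pi$, and put $t=s(O)$. Then $L_t$ is feasible. Lemma 2, applied to any listing of $O$, and Lemma 1 give

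$$f(O)\le 4\,w(L_t)\le 8\,w(P)\le 8f(P).\qquad\blacksquare$$

**Proof of (c).** Run the sweep with the given $q$. Output $L_T$ followed by the remaining items, which can only add value. For every order $\sigma$ of $I$, Lemma 2 gives

$$\mathbb E f(\sigma[C])\le 4\,\mathbb E\,w(L_T[C])\le 4\,\mathbb E f(L_T[C]).\qquad\blacksquare$$

## 4. Recovering the constant 0.357

This section is not needed for the guarantees of [1]. It shows that (2), together with Wolsey's calculation [5], also gives the ratio of [3] for general monotone submodular functions.

**Proposition.** *The policy of Section 2 is $(1-e^{-\beta})$-robust, where $e^\beta=2-\beta$. Here $1-e^{-\beta}>0.357$.*

**Proof.** Use the notation of the proof of (a). We may assume $s(R)>C$ and scale so that $f(O)=1$. Put $x=s(G_{k-1})/C$ and $F=f(G_{k-1})$. By (1) and the greedy choice,

$$d_\ell\ge\frac{s(g_\ell)}{C}\bigl(1-f(G_{\ell-1})\bigr)\qquad\text{for }\ell\le k.$$

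The inequalities for $\ell<k$ give $1-F\le\prod_{\ell<k}(1-s(g_\ell)/C)\le e^{-x}$.

If $F\ge1-e^{-\beta}$, we are done by (2). Otherwise $1-F>e^{-\beta}$, so $x<\beta$. Since $s(g_k)>(1-x)C$, the inequality for $\ell=k$ gives $d_k>(1-\beta)e^{-\beta}=1-e^{-\beta}$. Again (2) finishes the proof. $\blacksquare$
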